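\documentclass[12pt]{amsart}
\usepackage[letterpaper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The dispersive estimate for the lattice wave equation]{A short proof of the sharp dispersive estimate for the wave equation on lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bi, Cheng and Hua \cite{BCH5} showed that the fundamental solution of the wave equation on $\Z^5$ decays like $|t|^{-11/6}$, and You and Zhan \cite{YZ} obtained the rate $|t|^{-(2d+1)/6}$ on $\Z^d$ for all $d\ge5$. We give a short proof of these estimates. It uses only the classical subordination formula, on a shifted contour, and the first derivative test in one variable. It needs no frequency decomposition and no separate analysis of the light cone.
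\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The wave equation on a lattice is the basic model for small vibrations of a crystal. It also arises when the Euclidean wave equation is discretized in space. We are concerned with the long-time decay of solutions to
\begin{equation}\label{equ-wave}
\left\{
\begin{aligned}
&\partial_t^2u(x,t)-\Delta u(x,t)=0,\\
&u(x,0)=0,\quad \partial_tu(x,0)=f(x),\qquad (x,t)\in\Z^d\times\R,
\end{aligned}
\right.
\end{equation}
where $\Delta u(x)=\sum_{|y-x|=1}(u(y)-u(x))$. The solution is the convolution of $f$ with
\begin{equation}\label{equ-G}
G(x,t)=\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi}\,\frac{\sin(t\omega(\xi))}{\omega(\xi)}\,d\xi,
\qquad
\omega(\xi)=\Big(\sum_{j=1}^d(2-2\cos\xi_j)\Big)^{1/2}.
\end{equation}

Schultz \cite{S98} found the decay rates $|t|^{-2/3}$ and $|t|^{-7/6}$ of $G$ for $d=2$ and $d=3$. Bi, Cheng and Hua obtained $|t|^{-3/2}\log|t|$ for $d=4$ in \cite{BCH4}, and $|t|^{-11/6}$ for $d=5$ in \cite{BCH5}. They classify the degenerate critical points of the phase and treat them with Newton polyhedra and, for $d=5$, an algorithm of Karpushkin.

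You and Zhan \cite{YZ} then covered all $d\ge5$ by a simpler method. After cutting off the low frequencies, they use Fourier inversion in the scalar variable $\sum_j\cos\xi_j$ to write the kernel as a superposition of products of one-dimensional integrals. They estimate the weight in this superposition by stationary and nonstationary phase arguments, and the factors by a case analysis. Similar factorizations are used by Chen \cite{Chen} and Cheng \cite{Cheng}. For the low frequencies, and for the region $|x|\ge c|t|$ containing the light cone, both \cite{BCH5} and \cite{YZ} rely on \cite[Propositions 2.1--2.3 and 3.10]{S98}.

We give a direct proof of their theorem which depends on none of these results.

\begin{theorem}[\cite{BCH5} for $d=5$; \cite{YZ} for $d\ge5$]\label{thm-main}
Let $d\ge5$. There is $C=C(d)$ such that
\[
|G(x,t)|\le C(1+|t|)^{-\frac{2d+1}6}\qquad\text{for all }(x,t)\in\Z^d\times\R .
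\]
In particular, $|G(x,t)|\le C(1+|t|)^{-11/6}$ on $\Z^5\times\R$.
\end{theorem}

\begin{remark}
(a) The exponent is optimal \cite{BCH5,YZ}. A short proof of the matching lower bound is given in the Appendix.

(b) The argument also yields the bound of \cite{BCH4} for $d=4$ (Remark \ref{rem-4}), and it applies to the half-wave and Klein--Gordon propagators (Theorem \ref{thm-KG}).
\end{remark}

The main ingredient is an exact identity, Lemma \ref{lem-sub}. It expresses $e^{it\omega}/\omega$ as an integral of $e^{z\omega^2/2}$ against $z^{-1/2}e^{-t^2/(2z)}$ along a path that ends in the vertical line $z=1+is$. The kernel of $e^{z\omega^2/2}$ is a product of $d$ one-dimensional integrals. Placing the line at distance one from the imaginary axis costs only a constant, since $\omega$ is bounded. In return,
\[
\big|e^{-t^2/(2z)}\big|=\exp\Big(-\frac{t^2}{2(1+s^2)}\Big),
\]
so the range $s\ll t$ is suppressed by size rather than by oscillation. We may therefore put absolute values inside the integral at once, for all frequencies and all $x$. The theorem is then reduced to the convergence of $\int_\R(1+|u|)^{-d/4}\,du$.

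Several of the ideas are borrowed. Separation of variables for the discrete Schr\"odinger kernel is used in \cite{SK}. The reduction of the wave kernel to such products, and the use of the $d$-th power integrability of the factors, are due to \cite{YZ}. Frequency-localized subordination of wave propagators to Schr\"odinger groups appears in \cite{DPR,MS}. Lemma \ref{lem-sub} is a form of the Schl\"afli integral for the Hankel function of order $1/2$; see \cite[Chapter VI]{W}. Our contribution is to use this identity on the shifted contour, which removes the cutoffs and the appeal to \cite{S98}, and to prove the one-dimensional bound by a single sublevel set estimate.

Section \ref{sec-pre} contains the identity and states the one-dimensional bound, Proposition \ref{prop-1d}. Theorem \ref{thm-main} is deduced in Section \ref{sec-proof}, and the proposition is proved in Section \ref{sec-1d}. Section \ref{sec-st}, on space-time estimates, and the Appendix, on sharpness, are not needed for Theorem \ref{thm-main}.

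\medskip
\noindent\textbf{Notation.}
We identify $\T^d$ with $[-\pi,\pi]^d$ and put $\sigma=(2d+1)/6$. Square roots are principal values, and $|E|$ is the Lebesgue measure of a set $E$. Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $d$.

\section{Preliminaries}\label{sec-pre}

\subsection{The discrete setting}
Since $\omega(\xi)\ge 2|\xi|/\pi$ on $\T^d$, the function $1/\omega$ is integrable for $d\ge2$. Since $\omega$ is even,
\begin{equation}\label{equ-K}
G=\im K,\qquad\text{where}\quad K(x,t)=\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi}\,\frac{e^{it\omega(\xi)}}{\omega(\xi)}\,d\xi .
\end{equation}
For complex $z$ the variables separate:
\begin{equation}\label{equ-prod}
\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi}e^{z\omega(\xi)^2/2}\,d\xi=\prod_{j=1}^dk_{x_j}(z),
\qquad
k_n(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{in\theta+z(1-\cos\theta)}\,d\theta .
\end{equation}
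Clearly $k_{-n}=k_n$, and $|k_n(z)|\le e^2$ when $0\le\re z\le1$.

\subsection{Subordination}
The classical subordination formula \cite[Chapter III, \S2]{St70} reads, after rescaling,
\begin{equation}\label{equ-classical}
\frac{e^{-at}}{a}=\frac1{\sqrt{2\pi}}\int_0^\infty\exp\Big(-\frac{a^2z}2-\frac{t^2}{2z}\Big)\frac{dz}{\sqrt z},\qquad a,t>0 .
\end{equation}
Let $\Gamma$ be the path consisting of the segment from $0$ to $1+i$, followed by the ray $\{1+is:s\ge1\}$.

\begin{lemma}\label{lem-sub}
For $t>0$ and $\im\lambda>0$,
\begin{equation}\label{equ-sub}
\frac{e^{it\sqrt\lambda}}{\sqrt\lambda}=\frac1{i\sqrt{2\pi}}\int_\Gamma\exp\Big(\frac{\lambda z}2-\frac{t^2}{2z}\Big)\frac{dz}{\sqrt z}.
\end{equation}
\end{lemma}

\begin{proof}
In the first quadrant of the $z$-plane we have $\re(1/z)\ge0$, so the integrand has modulus at most
\begin{equation}\label{equ-maj}
|z|^{-1/2}\exp\big(\tfrac12\re\lambda\,\re z-\tfrac12\im\lambda\,\im z\big).
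\end{equation}
As $\re z$ is bounded on $\Gamma$, both sides of \eqref{equ-sub} are holomorphic in $\{\im\lambda>0\}$. We may thus assume also that $\re\lambda<0$. Then \eqref{equ-maj} is at most $|z|^{-1/2}e^{-c|z|}$ for some $c=c(\lambda)>0$, and Cauchy's theorem lets us replace $\Gamma$ by $(0,\infty)$. The resulting identity is \eqref{equ-classical} with $a=-i\sqrt\lambda$. Here $|\arg a|<\pi/4$, and \eqref{equ-classical} holds in this sector by analytic continuation.
\end{proof}

\subsection{One-dimensional estimates}
We use the first derivative test \cite[Chapter VIII, \S1.2]{St93}. If $\phi,\psi$ are smooth on $[a,b]$, $\phi$ is real, $\phi'$ is monotone and $|\phi'|\ge\mu>0$, then
\begin{equation}\label{equ-vdc}
\Big|\int_a^be^{i\phi}\psi\,d\theta\Big|\lesssim\frac1\mu\Big(\sup|\psi|+\int_a^b|\psi'|\,d\theta\Big).
\end{equation}
It gives the following bound, whose proof is postponed to Section \ref{sec-1d}.

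\begin{prop}\label{prop-1d}
For all $n\in\Z$ and $s\ge1$,
\[
|k_n(1+is)|\lesssim s^{-1/4}\big(s^{1/3}+\big|s-|n|\big|\big)^{-1/4}.
\]
\end{prop}

Up to the factor $(-1)^ne^z$, the function $k_n(z)$ is a modified Bessel function. Proposition \ref{prop-1d} is a variant of the classical uniform bound for $J_n(s)$; compare \cite{BC} and \cite[Lemma 4.1]{YZ}.

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Since $G$ is odd in $t$ and $|G(x,t)|\le|t|$, we may assume $t\ge1$. By \eqref{equ-K} it suffices to show that $|K(x,t)|\lesssim t^{-\sigma}$.

\medskip
\noindent\textbf{Step 1: reduction to one variable.}
Let $\varepsilon>0$. Take $\lambda=\omega(\xi)^2+i\varepsilon$ in \eqref{equ-sub}, multiply by $e^{ix\cdot\xi}$ and integrate over $\T^d$. Fubini's theorem applies by \eqref{equ-maj}, and \eqref{equ-prod} gives
\[
\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi}\,\frac{e^{it\sqrt{\omega^2+i\varepsilon}}}{\sqrt{\omega^2+i\varepsilon}}\,d\xi
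=\frac1{i\sqrt{2\pi}}\int_\Gamma e^{i\varepsilon z/2}\,e^{-t^2/(2z)}\prod_{j=1}^dk_{x_j}(z)\,\frac{dz}{\sqrt z}.
\]
The integrand on the left is dominated by $1/\omega$, so the left side tends to $K(x,t)$ as $\varepsilon\to0$. On the right, $|e^{i\varepsilon z/2}|\le1$. Hence
\begin{equation}\label{equ-abs}
|K(x,t)|\le\int_\Gamma e^{-\frac{t^2}2\re\frac1z}\prod_{j=1}^d|k_{x_j}(z)|\,\frac{|dz|}{|z|^{1/2}} .
\end{equation}

On the segment of $\Gamma$ we have $\re(1/z)\ge1/2$ and $|k_n(z)|\le e^2$. On the ray $z=1+is$, $s\ge1$, we have $\re(1/z)\ge1/(2s^2)$ and $|z|\ge s$. Using $\prod_j|k_{x_j}|\le\sum_j|k_{x_j}|^d$, we get
\begin{equation}\label{equ-red}
|K(x,t)|\lesssim e^{-t^2/4}+\sup_{n\ge0}\int_1^\infty e^{-t^2/(4s^2)}\,s^{-1/2}\,|k_n(1+is)|^d\,ds .
\end{equation}

\medskip
\noindent\textbf{Step 2: the remaining integral.}
By Proposition \ref{prop-1d}, the integrand in \eqref{equ-red} is at most a constant times
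\[
e^{-t^2/(4s^2)}\,s^{-\frac12-\frac d4}\big(s^{1/3}+|s-n|\big)^{-\frac d4}.
\]
For $s\ge t$, the powers $s^{-1/2-d/4}$ and $s^{1/3}$ can be replaced by the same powers of $t$, by monotonicity. For $s<t$, this replacement costs at most a factor $(t/s)^{1/2+d/3}$. That factor is absorbed by the Gaussian, because $y^{1/2+d/3}e^{-y^2/4}$ is bounded for $y>0$. Since $d>4$, the integral in \eqref{equ-red} is therefore at most a constant times
\[
t^{-\frac12-\frac d4}\int_\R\big(t^{1/3}+|s-n|\big)^{-\frac d4}\,ds
=\frac8{d-4}\,t^{-\frac12-\frac d4+\frac13-\frac d{12}}
=\frac8{d-4}\,t^{-\frac{2d+1}6}.
\]
This proves the theorem. \qed

\begin{remark}\label{rem-4}
For $d=4$, Step 2 bounds the integrand in \eqref{equ-red} by a constant times $\max\{s,t\}^{-3/2}(1+|s-n|)^{-1}$. The range $|s-n|\le t$ contributes $O(t^{-3/2}\log(2+t))$. The rest contributes at most $t^{-1}\int_0^\infty\max\{s,t\}^{-3/2}ds=3t^{-3/2}$. This recovers the estimate of \cite{BCH4}.
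\end{remark}

\section{Proof of Proposition \ref{prop-1d}}\label{sec-1d}

We may assume $n\ge0$. Put
\[
D=|s-n|,\qquad \mu=s^{1/4}\big(s^{1/3}+D\big)^{1/4}\ \ge\ s^{1/3}.
\]
We must show that $|k_n(1+is)|\lesssim1/\mu$. By periodicity,
\[
k_n(1+is)=\frac{e^{is}}{2\pi}\int_{-\pi/2}^{3\pi/2}e^{i\phi(\theta)}\,e^{1-\cos\theta}\,d\theta,\qquad\phi(\theta)=n\theta-s\cos\theta .
\]
The derivative $\phi'=n+s\sin\theta$ is monotone on each half of the interval of integration. So the complement of $E=\{\theta:|\phi'(\theta)|<\mu\}$ is a union of at most four intervals to which \eqref{equ-vdc} applies, and
\[
|k_n(1+is)|\lesssim\mu^{-1}+|E| .
\]

Substituting $u=-s\sin\theta$ on each half gives
\[
|E|=2\int_{|u|<s,\ |u-n|<\mu}\frac{du}{\sqrt{s^2-u^2}}
\le\frac4{\sqrt s}\int_{|u-n|<\mu}\frac{du}{\sqrt{|s-u|}} .
\]
Here we used that $u<0$ contributes no more than $u>0$, because $n\ge0$, and that $s^2-u^2\ge s(s-u)$ for $0\le u<s$. In the last integral, $|s-u|\ge D/2$ if $D\ge2\mu$, and $|s-u|<3\mu$ otherwise. In both cases the integral is $O(\mu/\sqrt{\mu+D})$. Since $s(\mu+D)\ge s(s^{1/3}+D)=\mu^4$, we conclude that
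\[
|E|\lesssim\frac{\mu}{\sqrt{s(\mu+D)}}\le\frac1\mu ,
\]
as required. \qed

\section{Space-time estimates}\label{sec-st}

For $m\ge0$ let $A_m=\sqrt{m^2-\Delta}$ be the Fourier multiplier with symbol $\sqrt{m^2+\omega^2}$. The case $m>0$ is the discrete Klein--Gordon equation, studied for $d=2,3,4$ in \cite{CI}. Its decay rate for $d\ge5$ is stated in \cite{YZ}.

\begin{theorem}\label{thm-KG}
Let $d\ge5$ and $0\le m\le M$. Then
\[
\big\|A_m^{-1}\sin(tA_m)\big\|_{\ell^1\to\ell^\infty}+\big\|e^{itA_m}\big\|_{\ell^1\to\ell^\infty}\le C(d,M)\,(1+|t|)^{-\sigma}.
\]
\end{theorem}

\begin{proof}
The norms are the suprema of the moduli of the kernels, and we may again assume $t\ge1$. For the first operator, take $\lambda=\omega^2+m^2+i\varepsilon$ in Step 1. This inserts the factor $e^{m^2z/2}$, whose modulus on $\Gamma$ is at most $e^{M^2/2}$.

For the second operator, first differentiate \eqref{equ-sub} in $t$. This inserts a further factor $t/|z|$ in \eqref{equ-abs}. For $t\ge1$ we have
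\[
\frac t{|z|}\lesssim e^{\frac{t^2}4\re\frac1z}\qquad\text{on }\Gamma,
\]
since $\re(1/z)=1/(\sqrt2|z|)$ on the segment and $\re(1/z)=|z|^{-2}$ on the ray. Thus \eqref{equ-red} holds for the kernel of $e^{itA_m}$ with $t^2/8$ in place of $t^2/4$, and Step 2 is unchanged.
\end{proof}

The group $e^{itA_m}$ is unitary on $\ell^2$ and $\sigma>1$. Hence the theorem of Keel and Tao \cite[Theorem 1.2]{KT} turns the second bound into the Strichartz estimate
\[
\|e^{itA_m}f\|_{L^q_t\ell^r}\le C\|f\|_{\ell^2},\qquad q,r\ge2,\quad\frac1q\le\sigma\Big(\frac12-\frac1r\Big).
\]

\section{Appendix}\label{sec-app}

We show that the exponent in Theorem \ref{thm-main} is optimal. The proof is a Knapp example at the frequency $\xi_0=(\frac\pi2,\dots,\frac\pi2)$ singled out in \cite{BCH4,BCH5}, with the same scales as in \cite{YZ}.

\begin{prop}
Let $d\ge5$. There is $c>0$ such that $\sup_x|G(x,t)|\ge c\,t^{-\sigma}$ for all sufficiently large $t$.
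\end{prop}

\begin{proof}
Let $t\ge1$ and let $\delta>0$ be small. Write $\xi=\xi_0+\eta$, and set $y_j=\eta_j$ for $j<d$ and $y_d=\eta_1+\dots+\eta_d$. The map $\eta\mapsto y$ is a measure-preserving automorphism of the torus. With $\Lambda(u)=\max\{1-|u|,0\}$, define
\[
\varphi(\eta)=\Lambda\big(t^{1/2}y_d/\delta\big)\prod_{j<d}\Lambda\big(t^{1/3}y_j/\delta\big),
\qquad
V=\frac1{(2\pi)^d}\int_{\T^d}\varphi\,d\eta=\frac{\delta^d\,t^{-\sigma}}{(2\pi)^d}.
\]
The Fourier transform $\widehat\Lambda$ is nonnegative, so the Fourier coefficients of $\varphi$ are nonnegative, with sum $\varphi(0)=1$. Expanding $\varphi$ in its Fourier series and using \eqref{equ-G}, we find for every $x\in\Z^d$ that
\begin{equation}\label{equ-test}
\Big|\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\eta}\,\frac{\sin(t\omega(\xi_0+\eta))}{\omega(\xi_0+\eta)}\,\varphi(\eta)\,d\eta\Big|\le\sup_{x'\in\Z^d}|G(x',t)| .
\end{equation}

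Let $w=\sqrt{2d}$. Since $\omega(\xi_0+\eta)^2=w^2+2\sum_j\sin\eta_j$, on the support of $\varphi$ we have
\[
\omega(\xi_0+\eta)=w+y_d/w+O(y_d^2+|\eta|^3)=w+y_d/w+O(\delta^2/t).
\]
Choose $x=(n,\dots,n)$ with $n=\lfloor t/w\rfloor$, so that $x\cdot\eta=ty_d/w+O(\delta)$ there. Then
\[
2iw\,e^{ix\cdot\eta}\,\frac{\sin(t\omega(\xi_0+\eta))}{\omega(\xi_0+\eta)}=e^{itw}e^{2ity_d/w}-e^{-itw}+O(\delta).
\]
Inserting this in \eqref{equ-test} gives
\[
2w\sup_{x'}|G(x',t)|\ge V\Big(1-\widehat\Lambda\big(2\delta t^{1/2}/w\big)-C\delta\Big),
\]
with $C=C(d)$. Fix $\delta$ with $C\delta\le1/4$. Since $\widehat\Lambda$ vanishes at infinity, the right side is at least $V/2$ for large $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J. A. Barcel\'o and A. C\'ordoba, \emph{Band-limited functions: $L^p$-convergence}, Trans. Amer. Math. Soc. 313 (1989), 655--669.

\bibitem{BCH4} C. Bi, J. Cheng and B. Hua, \emph{The wave equation on lattices and oscillatory integrals}, arXiv:2312.04130.

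\bibitem{BCH5} C. Bi, J. Cheng and B. Hua, \emph{Sharp dispersive estimates for the wave equation on the 5-dimensional lattice graph}, arXiv:2406.00949.

\bibitem{Chen} Y. Chen, \emph{Uniform resolvent estimates for the discrete Schr\"odinger operator in higher dimensions}, arXiv:2608.25458.

\bibitem{Cheng} J. Cheng, \emph{Sharp decay estimates for the discrete fourth-order Schr\"odinger equation}, arXiv:2609.37300.

\bibitem{CI} J.-C. Cuenin and I. A. Ikromov, \emph{Sharp time decay estimates for the discrete Klein--Gordon equation}, Nonlinearity 34 (2021); arXiv:2011.12076.

\bibitem{DPR} P. D'Ancona, V. Pierfelice and F. Ricci, \emph{On the wave equation associated to the Hermite and the twisted Laplacian}, J. Fourier Anal. Appl. 16 (2010), 294--310.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{MS} D. M\"uller and A. Seeger, \emph{Sharp $L^p$ bounds for the wave equation on groups of Heisenberg type}, Anal. PDE 8 (2015), 1051--1100.

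\bibitem{S98} P. Schultz, \emph{The wave equation on the lattice in two and three dimensions}, Comm. Pure Appl. Math. 51 (1998), 663--695.

\bibitem{SK} A. Stefanov and P. G. Kevrekidis, \emph{Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations}, Nonlinearity 18 (2005), 1841--1857.

\bibitem{St70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{St93} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{YZ} Z. You and X. Zhan, \emph{Sharp dispersive estimates for wave equation on lattice graphs with high dimension}, arXiv:2609.05930.

\end{thebibliography}

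\end{document}
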